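# Conjugacy in Finitely Presented Rearrangement Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Rearrangement groups are groups of prefix-exchange homeomorphisms of fractals which generalize Thompson's groups $F$, $T$ and $V$. We prove that every finitely presented rearrangement group, and more generally every rearrangement group of type $FP_2$, has solvable conjugacy problem. The replacement rules need not be reduction-confluent, the limit space need not be connected, and vertices may have unbounded degree. The proof cuts the periodic part of an element along a canonical finite set of vertices. Type $FP_2$ forces the resulting pieces into finitely many classes, which can then be compared in a commutative monoid.

## Introduction

The **conjugacy problem** of a group asks for an algorithm that decides whether two given elements are conjugate. The **conjugacy search problem** asks for a conjugator when one exists. Guba and Sapir [GS97] solved both in $F$, and Belk and Matucci [BM14] gave a uniform solution in $F$, $T$ and $V$ using strand diagrams.

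Tarocchi extended strand diagrams to the rearrangement groups of Belk and Forrest [BF19]. He solved both problems whenever the replacement rules are *reduction-confluent* ([Tar23], [Tar24, Chapter 5]). The airplane group needed a separate argument, and the general case was left open. He later removed the confluence hypothesis for topological full groups of edge shifts [Tar25], and also treated symmetric diagram groups [Tar26]. In these two settings no cells are glued together.

Some hypothesis is necessary. Golan-Polak and Sapir [GS21] constructed a diagram group with unsolvable conjugacy problem in which every letter $a$ has a single relation $a=bc$. This is the rearrangement group of the system that replaces each $a$-edge by a path colored $b,c$. We show that a finiteness property of the group can take the place of every condition on the rules. Recall that $G$ has **type $FP_2$** if its augmentation ideal is a finitely presented $\mathbb ZG$-module.

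> **Main Theorem.** Let $G$ be the rearrangement group of an expanding edge replacement system. If $G$ has type $FP_2$, and in particular if $G$ is finitely presented, then the conjugacy problem and the conjugacy search problem are solvable in $G$.

For example, the airplane and dendrite groups have type $F_\infty$ [PT24], so they are now covered by the same argument as $F$, $T$ and $V$. The theorem does not contain Tarocchi's: the basilica group is reduction-confluent but not finitely presented [WZ19]. Our algorithm uses a finite table that depends on $G$, and we do not claim that this table can be computed from the rules. We also do not settle the case of finitely generated groups that are not of type $FP_2$.

Several ideas come from earlier work. Separating the periodic part of an element from the rest goes back to [GS97, BM14], and commutative semigroups are used for periodic parts in [Tar25, Tar26]. Proposition 4.3 adapts an argument for wreath products due to Cornulier [Cor06] and to Bartholdi, Cornulier and Kochloukova [BCK15]. Lemmas 5.1 and 5.2 use the commutator technique of Brin and Squier [BS85]. The tree-likeness of orbital graphs used in Lemma 7.2 appears in [BDPR26, HSZ26]. Lemma 8.1 is a refinement-monoid argument in the style of [Bro01].

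### Structure of this paper

Section 2 reduces conjugacy to periodic parts. Section 3 cuts a periodic part into bridges and states that these fall into finitely many classes (Theorem 3.3). Sections 4–7 prove this, and Section 8 gives the algorithm.

## 1. Background

### 1.1 Edge Replacement Systems

An **edge replacement system** consists of a finite edge-colored directed base graph $X$ and, for each color $c$, a finite colored graph $R_c$ with two marked vertices $\iota,\tau$. Expanding an edge of color $c$ replaces it by a copy of $R_c$. The system is **expanding** if none of these graphs has isolated vertices, and each $R_c$ has at least two edges, at least three vertices, and no edge joining $\iota$ and $\tau$. As in [Tar24, §7.1.1], we may assume that each color is used either only on loops or only on non-loops, with $\iota=\tau$ in the first case. Paths ignore orientations.

Let $Y$ be a finite colored graph. A **cell** is an edge of an expansion of $Y$, identified with a cone in the symbol space $\Omega(Y)$. Two cells of the same color are related by a unique **canonical map**, the prefix exchange. A vertex is **born** in the cell whose expansion creates it. A point of $\Omega(Y)$ is **incident** with a vertex if all its long prefixes are; each point is incident with at most one vertex.

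An **equivalence** $Y\to Y'$ is the map on points and vertices induced by an isomorphism between expansions. The **rearrangement group** $G$ consists of the self-equivalences of $X$.

A **piece** is a union of edges of an expansion. Its **boundary vertices** are those it shares with its complement, and its other vertices are **interior**. Pieces are **disjoint** if they share no edge. If an element preserves a piece and fixes its boundary vertices, then its restriction to the piece, extended by the identity, is again an element.

**Assumption 1.1.** If $c$ is not a loop color, then $R_c$ contains a path from $\iota$ to $\tau$.

This costs nothing. Suppose that some expansion of $R_c$ is a disconnected union $E^-\sqcup E^+$ with $\iota\in E^-$ and $\tau\in E^+$. Expand until both parts have at least two edges. Replace each $c$-edge by two loops, one at each endpoint, with new colors whose replacement graphs are $E^-$ and $E^+$. Do this for all such colors at once, also inside the graphs $E^\pm$. Old and new expansions refine one another, and the canonical maps of either system are equivalences for the other, so $G$ is unchanged. The new replacement graphs may have few vertices, which is harmless.

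Under Assumption 1.1, expansions do not affect whether two vertices are connected after deleting a given set of vertices.

An element **breaks** a cell if it does not map it canonically onto a cell. Each element breaks finitely many cells, and the ancestors of a broken cell are broken. An element that is the identity on a subcell of $m$, but not on $m$, breaks $m$. Two cells are **$\Gamma$-translates** if an element of $\Gamma$ maps one canonically onto the other. Orbits of cells always refer to this relation.

**Lemma 1.2.** *If $\Gamma$ is finitely generated, the cells broken by its elements form finitely many $\Gamma$-orbits.*

*Proof.* If a product of generators breaks $m$, apply its factors one at a time. At the first failure, a translate of $m$ is broken by a generator. ∎

### 1.2 Components and Germ Groups

Components of expansions of $X$ persist under further expansion, and we identify each with its successors. For a **component** $C$, let $\Omega(C)$ be the closed set of points whose long prefixes are all edges of $C$.

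The **germ group** $\hat G=\hat G_C$ consists of the isomorphisms between the $C$-components of two expansions, up to further expansion. Equivalently, its elements are germs along $\Omega(C)$. If $G_C$ is the stabilizer of $C$, there is a restriction map $\rho\colon G_C\to\hat G$.

When working in $\hat G$, we take the first graph in which $C$ appears as base graph, and we discard the other components that expansions create. The terminology above and Lemma 1.2 apply unchanged. A piece is **flexible** if it supports a nontrivial element of $\hat G$. A flexible cell is broken by that element.

### 1.3 Bridges

Let $Z$ be a set of vertices of $Y$, no two of them adjacent. A **bridge** is a component of $Y-Z$ together with its incident edges. Its **attachments** are its vertices in $Z$.

The **small graphs** are the single loops and the bridges of the graphs $R_c$, relative to their marked vertices, that have at most one attachment. There are finitely many. Expanding an edge of a bridge leaves one bridge, its **main part**, and **emits** some small graphs.

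A **stable equivalence** between two bridges is an isomorphism between main parts of expansions that respects the ordered attachments. We only expand edges of main parts. The lists $T,T'$ of small graphs emitted on the two sides, recorded with their attachments, then have a well-defined difference $T-T'$, the **index**. It is additive under composition.

### 1.4 Chains and Necklaces

A **block** is a maximal 2-connected subgraph with at least two non-loop edges. Blocks also persist under expansion.

Let $y\ne y'$ be vertices of $C$. In any expansion, the vertices separating them, together with $y$ and $y'$, are linearly ordered. Between two consecutive ones lies an **item**, which is either a single edge (a **link**) or a 2-connected graph (a **bead**). All other edges lie in **side branches**. This structure, taken over all expansions, is the **chain** from $y$ to $y'$. Its **positions** are its vertices and its beads. Every vertex of $C$ lies at, or hangs from, exactly one position. Arcs of a chain are understood to include their side branches.

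A **necklace** is the cyclic analogue: a maximal set of at least three vertices that cuts $C$ into a cyclic sequence of items, with side branches. Necklaces are the polygons of Tutte's decomposition [Tut66]. A necklace is determined by three of its vertices, and also by one of its items. Distinct necklaces do not cross: each lies at a single position of the other, and the parts of $C$ at these two positions cover $C$.

Give length 1 to the items of one expansion. When a link is expanded, it becomes a bead or at least two items, and we divide its interval equally among them. An element preserving a chain or necklace then induces a piecewise-linear homeomorphism of an interval or circle, affine on beads. The element is **flat** wherever this homeomorphism is the identity.

If an element is flat on an interval containing infinitely many vertices, then it is the identity on a link there, because it breaks only finitely many links. An element that is the identity on two links can be **cut**, that is, replaced by the identity outside the arc between them.

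## 2. Removing the Non-periodic Part

We use Brin's revealing pairs ([Bri04, §10]; see [Tar24, §6.2.2 and §8.3] for this setting). For every $g\in G$, the graph $X$ splits into complementary invariant pieces $Y_g$ and $W_g$ with the following properties.

- On some expansion of $Y_g$, the element $g$ acts as a graph automorphism.
- The piece $W_g$ contains finitely many periodic points, each attracting or repelling.
- Every other point of $W_g$ tends to an attracting orbit in forward time and to a repelling orbit in backward time.

The splitting can be found by searching through expansions, and conjugators respect it.

**Proposition 2.1.** *Given $g,h\in G$, one can compute a finite list of equivalences $W_g\to W_h$ conjugating $g$ to $h$, such that every such equivalence agrees with a listed one on all periodic vertices.*

*Proof.* Let $\xi_1,\dots,\xi_r$ be the periodic points of $W_g$, and let $p$ be a common multiple of the periods of all periodic points of $W_g$ and $W_h$. A vertex of $W_g$ is periodic exactly when it is incident with some $\xi_i$, and then $g^p$ fixes it.

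Compute a clopen fundamental domain $F$ for $g$ on the non-periodic points of $W_g$, and set $\theta=n$ on $g^nF$. The points incident with a non-periodic vertex form a compact set of non-periodic points. The oscillation of $\theta$ on this set is $g$-invariant, and it vanishes unless the vertex is a translate of a boundary vertex of $F$. So it has a computable bound $L$. Define $\theta'$ similarly for $h$, with the same bound.

Let $k$ be a conjugator. The germs of canonical maps fixing $k\xi_i$ form a cyclic group, in which $h^p$ generates a subgroup of finite index. So the germ of $k$ at $\xi_i$ is $h^{pn_i}\kappa_i$, with $\kappa_i$ taken from a computable finite list. These germs determine $k$ by equivariance. Given candidate germs, we can compute the resulting map and test whether it is a conjugating equivalence. It therefore suffices to bound the $n_i$.

The function $\delta(z)=\theta'(kz)-\theta(z)$ is locally constant and $g$-invariant. On the basin of $\xi_i$, the difference $\delta-pn_i$ depends only on $\kappa_i$. After enlarging $L$ computably, we have $|\delta-pn_i|\le L$ there. Also, $\delta$ varies by at most $2L$ on the points incident with a non-periodic vertex.

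Suppose that the set $\{0,pn_1,\dots,pn_r\}$ has a gap longer than $4L+p$, say to the right of $0$. The points where $\delta$ lies above the gap, together with their limit points, form a $g$-invariant piece whose boundary vertices are periodic. Precompose $k$ with the restriction of $g^{-p}$ to this piece. This gives a conjugator with the same action on periodic vertices and smaller $\sum|n_i|$. Hence we may assume $|pn_i|\le r(4L+p)$ for all $i$. ∎

It remains to decide whether there is an equivariant equivalence $Y_g\to Y_h$ extending a given bijection between their boundary vertices.

## 3. The Core of the Periodic Part

Let $\sigma$ be the automorphism induced by $g$ on $Y=Y_g$. Expand every edge once, so that no two vertices in the same orbit are adjacent. Let $B$ consist of the boundary vertices of $Y$ and the vertices whose period is smaller than that of some incident edge. A connected set of vertices avoiding $B$ has constant period. Write $N(A)$ for the set of neighbors of a vertex set $A$ outside $A$, and $N[A]=A\cup N(A)$.

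A set $A$ of vertices is **free** if it is connected, avoids $B$, has $|N(A)|\le2$, and each power of $\sigma$ either fixes $A$ pointwise or moves it off $N[A]$. The **core** consists of the vertices that lie in no free set.

**Lemma 3.1.** *The core is unchanged by equivariant expansions. Hence it is computable, and conjugators preserve it.*

*Proof.* We claim that $x\notin B$ lies in a free set if and only if some set of at most two vertices, outside the orbit of $x$, meets every path from $x$ to $B$ or to another vertex of its orbit.

If $A\ni x$ is free, take $N(A)$. Conversely, choose such a separator with the component $A$ of $x$ minimal. Let $A'$ be a translate of $A$ by a power that moves $x$. Counting vertices gives
$$|N(A\setminus N[A'])|+|N(A'\setminus N[A])|\le |N(A)|+|N(A')|\le4.$$
So one of the two sets on the left has at most two neighbors. By minimality it is all of $A$ or all of $A'$, so $A'$ avoids $N[A]$. This proves the claim.

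Separators persist under expansion, and so do systems of disjoint paths. By Menger's theorem, the condition is unchanged for old vertices. New vertices satisfy it, since the endpoints of their birth cell form a separator. ∎

Expand once more, so that no two core vertices are adjacent. Bridges of $Y_g$ are always taken relative to the core.

A component is a **ring** if its stabilizer acts on it as a cyclic group $\langle r\rangle$ of order $n\ge2$, freely on vertices and edges, and it is a cyclic concatenation of pieces $r^iP$ meeting only at the vertices $r^is$, where $P$ joins $s$ to $rs$. We also require that it contain no core vertex.

**Lemma 3.2.** *Every bridge of $Y$ either is a ring or has a free set as its interior.*

*Proof.* Let $A$ be a maximal free set. If $N(A)$ lies in the core, then $A$ is the interior of a bridge. Otherwise some $s\in N(A)$ lies in a free set $A'$. By maximality $A\not\subseteq A'$, so $A$ contains a vertex $s'\in N(A')$.

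Write $N(A)\subseteq\{s,t\}$ and $N(A')\subseteq\{s',t'\}$. Then $N(A\cup A')\subseteq\{t,t'\}$. Since $A\cup A'$ is not free, some translate $rA\ne A$ meets $N[A']$.

Any such translate avoids $s$ and $s'$. By maximality it is not contained in $A'$, so it contains $t'$. In particular $rA$ is unique. As $A'$ is adjacent to $t'$ and is not contained in $rA$, it contains $rs$ or $rt$. It cannot contain both $s$ and $rs$, so $rt\in A'$.

Put $M=A'\setminus(A\cup rA)$. Then $N(M)\subseteq A\cup rA$ and $N(A)\subseteq M\cup r^{-1}M$. The translates of $A$ and $M$ are pairwise disjoint, and their translates under $\langle r\rangle$ fill the component. Moreover $M$ meets $N(A)$ only in $s$. So the component is a ring, with $P$ formed by the edges inside $M$ and the edges incident with $rA$. ∎

In a ring, the vertices $r^is$ lie on an $r$-invariant necklace. Indeed, if $n=2$ and $P$ had no vertex separating $s$ from $rs$, then four disjoint paths would join them, and $s$ would be in the core. This is the only invariant necklace, because necklaces do not cross and $r$ fixes no position. Whether it has finitely many vertices can be read off from the rules.

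If it has finitely many vertices, **we add them to the core**, expanding as needed. The resulting bridges have free interiors. From now on, every ring has an infinite necklace.

The quotient $Q$ of a ring by $\langle r\rangle$ is $P$ with $s$ and $rs$ identified. It carries the winding class $\omega\in H^1(Q;\mathbb Z)$, which takes only the values $0,\pm1$ on simple closed paths.

**Theorem 3.3.** *Suppose that $G$ has type $FP_2$. As $g$ ranges over $G$, the bridges of $Y_g$ other than rings fall into finitely many stable equivalence classes. So do the pairs $(Q,\omega)$ coming from rings.*

We assume type $FP_2$ from now on. In particular, $G$ is finitely generated.

## 4. Consequences of Type $FP_2$

### 4.1 Sites

A **site** is a vertex, a block, a component, a necklace or an eventually periodic point. We identify a vertex with the closed set of points incident with it. We identify a block or component with the closed set of points whose long prefixes are its edges. An element is **trivial along** such a site, or along a point, if it is the identity on a neighborhood of it.

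The **birth cell** of a site of the first four kinds is the smallest cell that contains it and has one of its vertices in its interior. For a necklace, only the vertices need be contained. For a point $wp^\infty$, with $p$ a fixed primitive word and $w$ shortest, the birth cell is $w$ without its last $|p|$ letters.

Only finitely many sites (with given $p$) have a given birth cell, or have none. An element that is canonical on the birth cell of a site maps it to the birth cell of the image.

**Lemma 4.1.** *Let $\Gamma\le G$ or $\Gamma\le\hat G$ be finitely generated, and let $K$ be a site. The germs along $K$ of its stabilizer in $\Gamma$ form a finitely generated group. For a necklace, the same holds for the induced group of homeomorphisms of the circle.*

*Proof.* Choose $\gamma_{K'}\in\Gamma$ with $\gamma_{K'}K=K'$ for each $K'\in\Gamma K$. Call two sites related if an element of $\Gamma$ carries one to the other and is canonical on the birth cell. Choose $\gamma_{K'}$ for one site in each class, with $\gamma_K=1$, and transport the choice by these elements. For each generator $s$, the Schreier generator $\gamma_{sK'}^{-1}s\gamma_{K'}$ has trivial germ unless $s$ breaks the birth cell of $K'$ or there is no birth cell. This leaves finitely many $K'$. ∎

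Fix a component $C$, and put $\bar G=\rho(G_C)$. Elements of $\hat G$ are stable self-equivalences of $C$. Let $G_0$ be the kernel of the index, so that $\hat G/G_0$ is a finitely generated abelian group.

**Lemma 4.2.** *Every element of $G_0$ lifts to an element of $G_C$ supported in any prescribed neighborhood of $\Omega(C)$. The groups $\bar G$ and $\hat G$ are finitely generated.*

*Proof.* Start from the $C$-component of an expansion that lies in the neighborhood. Index zero means that the same small graphs are emitted in domain and range, so we can match them. Thus $G_0\le\bar G$. Lemma 4.1 applies to $\bar G$, and $\hat G/\bar G$ is finitely generated. ∎

### 4.2 Centralizers

**Proposition 4.3.** *Let $K$ be a vertex, block or eventually periodic point of $C$. Suppose that $a\in\hat G$ preserves $K$ and is not trivial along it. Then the elements of $\hat G$ that commute with $a$ and preserve $K$ lie in a finitely generated subgroup $H$ of the stabilizer of $K$. In particular, the cells they break form finitely many $H$-orbits.*

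*Proof.* We may assume that the stabilizer of $K$ in $\hat G$ is not finitely generated.

*Step 1: a cocycle.* For $K'\in GK$, let $\mathcal E_{K'}$ be the set of germs of prefix-exchange maps carrying $K$ onto $K'$. Let $I_{K'}$ be the augmentation kernel of $\mathbb Z[\mathcal E_{K'}]$, and put $I=I_K$. Choose $e_{K'}\in\mathcal E_{K'}$ compatibly with all canonical maps between birth cells. The formula
$$c(g)=\sum_{K'}\bigl(g\,e_{g^{-1}K'}-e_{K'}\bigr)$$
has finitely many nonzero terms. It defines a cocycle of $G$ with values in $\bigoplus I_{K'}=\operatorname{Ind}_L^GI$, where $L$ is the stabilizer of $K$.

Put $G_1=\langle\bar G,a\rangle$, and let $L_1$ be the stabilizer of $K$ in $G_1$. Since $\bar G$ is normal, $G_1K=\bar GK$. The same formula defines a cocycle $\hat c$ of $G_1$ with values in $\operatorname{Ind}_{L_1}^{G_1}I$.

*Step 2: lifting.* Cocycles of $G$ are homomorphisms from its augmentation ideal, which is finitely presented. So $c$ lifts to $\operatorname{Ind}_{L'}^GI$ for some finitely generated $L'\le L$. Restrict the lift to $G_C$, project to $\operatorname{Ind}_{L'}^{G_C}I$, and push forward by $\rho$. We obtain a cocycle $\gamma$ of $G_C$ lifting $\hat c\circ\rho$, with values in $M_H=\operatorname{Ind}_H^{G_1}I$. Here $H\le L_1$ is finitely generated, and we may enlarge it freely.

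*Step 3: descending to $\bar G$.* Let $b\in\ker\rho$. By Lemma 4.2, every element of $G_0$ has a lift commuting with $b$. The cocycle identity then shows that $\gamma(b)$ is $G_0$-invariant. If $\gamma(b)\neq0$, its finite support gives a finite $G_0$-orbit in $G_1/H$. Then $H\cap G_0$ has finite index in $G_0$. As $\hat G/G_0$ is finitely generated abelian, the stabilizer of $K$ is finitely generated, contrary to assumption. So $\gamma$ is a cocycle of $\bar G$.

*Step 4: using $a$.* Choose $\mu\in M_H$ lifting $\hat c(a)$. The identity
$$\gamma(aba^{-1})=a\gamma(b)+(1-aba^{-1})\mu\qquad(b\in\bar G)$$
holds in the direct limit of the $M_H$, and both sides are cocycles in $b$. Since $\bar G$ is finitely generated, it holds in $M_H$ once $H$ is large enough. If $b$ commutes with $a$, it gives $(1-b)\mu=(1-a)\gamma(b)$.

The quotient $M_H/(1-a)M_H$ is a direct sum indexed by $\langle a\rangle\backslash G_1/H$. So $b$ permutes the finite support of the class of $\mu$.

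This support contains a double coset $\langle a\rangle\ell H$ with $\ell\in L_1$. Otherwise $ae_K-e_K\in(1-a)I$, and $\mathbb Z[\mathcal E_K]$ would contain an $a$-invariant element of augmentation $1$. That is impossible, since all orbits of $a$ on $\mathcal E_K$ have the same size, which is greater than $1$.

Hence every $b\in\bar G$ that commutes with $a$ and preserves $K$ lies in one of finitely many sets $\langle a\rangle\ell'H\ell^{-1}$ with $\ell'\in L_1$. Since $\hat G/\bar G$ is finitely generated abelian, finitely many further elements account for all such $b\in\hat G$. The last assertion is Lemma 1.2. ∎

### 4.3 Reduction to Two Cases

We begin the proof of Theorem 3.3. Let $C$ be a component meeting $Y_g$, and let $f\in\hat G$ be induced by the first power of $g$ that preserves $C$. For a bridge $P$ in $C$ other than a ring, let $d$ be its period under $f$. Thus $f^d$ is the identity on $P$, and $P,fP,\dots,f^{d-1}P$ are disjoint. Consider first the core before its enlargement. By definition:

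$(*)$ *No core vertex is interior to a piece $A$ with at most two boundary vertices such that, for some $e$, the pieces $A,fA,\dots,f^{e-1}A$ are disjoint and $f^e$ is the identity on $A$.*

So the birth cell of a core vertex is broken by a power of $g$, and also by a power of $f$ if it is a cell of $C$. The birth cell of the necklace of a ring is broken as well.

By Lemma 1.2, the components that contain a core vertex or are rings form finitely many $G$-orbits, and we may fix $C$. Core vertices and necklaces of rings then form finitely many $\hat G$-orbits. We may conjugate $f$ in $\hat G$ whenever convenient.

A bridge with no attachment is stably equivalent to a component of $X$ or to a small graph. At a fixed vertex, all but finitely many bridges with one attachment are stably equivalent to small graphs. A fixed pair of vertices has finitely many bridges attached to both. This handles bridges with at most one attachment, and also those created by enlarging the core. For bridges with attachments $u,v$, it suffices to show that $(u,v)$ lies in finitely many orbits.

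Call $(u,v)$ **local** if both vertices lie in the base graph, or if one is born in a cell whose replacement graph contains the other. Local pairs of core vertices form finitely many orbits.

If $(u,v)$ is not local, the endpoints of one of the two birth cells separate $u$ from $v$. So at most two disjoint paths join them, and there are two cases.

1. The complement of $P$ does not join $u$ to $v$. We say that $P$ is **separating**.
2. Both $P$ and its complement contain a vertex separating $u$ from $v$. Then $P$ is an arc of a necklace, and both arcs from $u$ to $v$ have at least two items.

In the second case, the birth cell of the necklace has $u$ or $v$ in its interior, so it is broken. These necklaces therefore form finitely many orbits.

## 5. Dynamics on Chains and Necklaces

In this section, groups acting on a chain or necklace preserve its orientation. An **orbital** is a component of the set of points moved by such a group.

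**Lemma 5.1.** *Let $s_1,s_2$ have a common fixed point, and let $O$ be an orbital of $\langle s_1,s_2\rangle$ on which they do not commute. Then $[s_1,s_2]$ can be cut to a nontrivial element supported in a compact arc of $O$, with the same action on $O$. Its conjugates have supports arbitrarily close to either end of $O$.*

*Proof.* The commutator has slope $1$ at the ends of $O$, so it is flat near them. Every orbit in $O$ accumulates at both ends. This provides infinitely many vertices near each end, which allows the cut, and also gives the last assertion. ∎

A link is **$\Gamma$-rich** if it contains two disjoint $\Gamma$-translates of itself as sublinks. A link $m$ is **mobile** if some element supported in $m$ moves off itself a sublink that is a $\hat G$-translate of $m$. Mobile links are flexible, so they form finitely many $\hat G$-orbits.

**Lemma 5.2.** *Suppose that $s_1,s_2$ map a link $m$ canonically onto disjoint sublinks and have a common fixed point. Then $m$ is mobile.*

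*Proof.* Replacing the $s_i$ by products, assume that their images have disjoint closures in the interior of $m$. Then $m$ lies in an orbital $O$. The translates of the interior of $m$ cover $O$, because the component of their union containing that interior is invariant.

The commutator maps $s_2s_1m$ onto $s_1s_2m$. Let $a$ be its cut from Lemma 5.1. One of the $s_i$ is not flat near the left end $p$ of $O$. It has a fixed point in $m$, so it has an orbital $(p,q)$ with $q\in O$.

Conjugate the support of $a$ into $(p,q)$, and then close to $q$ by a power of $s_i$. It now lies in a translate of $m$, so we can conjugate it into $m$. The resulting element moves a sufficiently deep translate of $m$ off itself. ∎

### 5.1 Counting Vertices

Let $U$ be a $\Gamma$-invariant set of vertices of a chain or necklace. A **progression** consists of a link $m$ and an element $t\in\Gamma$ mapping $m$ canonically onto a proper sublink, subject to one condition: one of the two half-open arcs between corresponding ends of $m$ and $tm$ contains a finite nonzero number of vertices of $U$.

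In the orbital $O$ of $t$ containing that arc, $U$ is then discrete and accumulates at both ends. We write $m_n=t^nm$.

**Lemma 5.3.** *Suppose that the links with a vertex of $U$ in their interior form finitely many $\Gamma$-orbits, and that there is no progression. Then there is $N$ such that every arc with more than $N$ vertices of $U$ contains a $\Gamma$-rich link with infinitely many vertices of $U$.*

*Proof.* Call a link *large* if it contains infinitely many vertices of $U$. There are finitely many orbits of large links. So every large link contains a large link $m$ all of whose large sublinks contain a translate of $m$. In particular $m$ has a proper sublink $tm$.

The two half-open arcs cannot both miss $U$, since their $t$-translates cover $m$ except for one point. As there is no progression, one of them contains a large link, and hence a translate of $m$ disjoint from $tm$. So $m$ is rich.

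It remains to bound the number of vertices of $U$ in an arc containing no large link. Links that are not large contain boundedly many. The arc is a union of boundedly many items, a final segment of one link, and an initial segment of another.

Follow the descending sequence of links around the endpoint of such a segment. Each step adds boundedly many vertices of $U$ to the segment. If too many steps add one, two links of the sequence lie in the same orbit and give a progression. ∎

### 5.2 Bridges Containing a Mobile Link

For each orbit of mobile links, fix a representative $m^+$ and an element $a^+$ as in the definition. The sublink moved by $a^+$ is attracted to an end of an orbital, near which $a^+$ is a canonical contraction. So $m^+$ contains a translate $m$ of itself on which all positive powers of $a^+$ are canonical, with arbitrarily deep images.

Since $m$ is mobile too, some $a$ supported in $m$ canonically contracts a link around an eventually periodic point $\xi$ of its chain. Elements supported outside $m$ commute with $a$ and fix $\xi$. By Proposition 4.3 they lie, together with $a$, in a finitely generated subgroup $H$ fixing $\xi$. Let $H_0$ consist of the elements of $H$ that are trivial along $\xi$.

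**Lemma 5.4.** *With this notation, the following hold.*

1. *The vertices, or cells, of an $H$-orbit that lie outside $m$ form finitely many $H_0$-orbits.*
2. *Suppose that a piece $P$ contains a mobile link, that $P,\dots,f^{d-1}P$ are disjoint, and that $f^d$ is the identity on $P$. After conjugation, $P$ contains some $m^+$ and every power of $f$ is canonical on $m$.*
3. *Bridges with two attachments that have $m$ as a link, and whose attachments lie in finitely many $H$-orbits, form finitely many stable classes.*

*Proof.* (1) The germ group at $\xi$ is cyclic, so $\langle a\rangle H_0$ has finite index in $H$. Also $a$ is the identity outside $m$.

(2) First conjugate the mobile link to $m^+$. For $0<j<d$, the element $(a^+)^{-n}f^j(a^+)^n$ agrees with $f^j(a^+)^n$ on $m$. It is therefore canonical on $m$ for large $n$.

(3) By (1), there are $h_1,h_2\in H_0$ taking the two attachments into a fixed finite set. Both are the identity on a small link $e$ around $\xi$, and $e$ cuts the bridge into two halves. Apply $h_1$ to one half and $h_2$ to the other. This gives a stable equivalence onto a graph determined by the two image vertices. ∎

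## 6. Separating Bridges

A **branch** is a piece with a single boundary vertex, its **root**. A **direction** $\Delta$ at a vertex $y$ is a component of $C-y$. The part of $C$ outside $\Delta$ is **behind** $y$.

The direction $\Delta$ is **anchored** if there are a site $\nu$, an element $a\in\hat G$ and an integer $n\ge1$ such that:

- $\nu$ is $y$, or a block through $y$ that misses $\Delta$;
- $a$ preserves $\nu$ and is not trivial along it;
- $\Delta,a\Delta,\dots,a^{n-1}\Delta$ are distinct, and $a^n$ is the identity on $\Delta$.

It is **simply anchored** if we can take $n=1$. It is **forked** if there are two flexible branches behind $y$, not containing $y$, whose roots are joined to $y$ by paths meeting only at $y$.

**Lemma 6.1.**

1. *Let $\Delta$ be a forked or simply anchored direction at $y$. Let $m$ be a cell with $y$ in its interior and an endpoint in $\Delta$. Then some element supported in a branch behind $y$ is not the identity on $m$.*
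2. *Suppose that $b$ is trivial along a vertex $w$, but not along every position of a chain starting at $w$. There is a first position along which $b$ is not trivial, and the direction from it back to $w$ is simply anchored.*
3. *The anchored directions containing a flexible branch form finitely many $\hat G$-orbits.*
4. *Let $\Delta$ be anchored. Consider the cells containing two edges of $\Delta$ such that some element supported in a branch inside $\Delta$ is the identity on exactly one of them. These cells form finitely many orbits under the stabilizer of $\Delta$.*

*Proof.* (1) At most one endpoint $z$ of $m$ lies behind $y$. If $\Delta$ is forked, one of the two branches, with its path, avoids $z$ and so lies in $m$. If $\Delta$ is simply anchored, $\nu$ lies in $m$, since a block cannot leave $m$ through a single vertex.

(2) Work in an expansion on which $b$ is a graph isomorphism, and take the first such position there. The element $b$ is the identity on the preceding items, so it preserves this position and the direction back to $w$. Replace $b$ by the identity on that direction. For a bead, the direction is taken at its nearer end.

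(3) The birth cell of $y$ contains either $\Delta$ or $\nu$, so it is broken. Thus $y$ lies in finitely many orbits. All but finitely many directions at $y$ are emitted by cells incident with $y$. Such a cell is flexible if the direction contains a flexible branch. Apply Lemma 1.2.

(4) If $b$ is supported in a branch inside $\Delta$, then $\prod_{i<n}a^iba^{-i}$ commutes with $a$, preserves $\nu$, and agrees with $b$ on $\Delta$. It therefore breaks the cells in question, and Proposition 4.3 applies. All but finitely many of these cells are edges of $\Delta$. An element preserving $\nu$ and mapping one such edge to another preserves $\Delta$. ∎

Let $P$ be a separating bridge with attachments $u,v$. Let $D_u,D_v$ be the two sides of its complement.

**Lemma 6.2.** *After possibly exchanging $u$ and $v$, the direction from $v$ to $u$ is forked or simply anchored, and the direction from $u$ to $v$ is forked or anchored.*

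*Proof.* Among all sides of all translates of $P$, one containing the fewest translates of $P$ contains none. By symmetry we may assume that $D_v$ contains none. Then the branches $f^jE$, for $0\le j<d$, are disjoint, where $E=P\cup D_v$. Let $b$ be the restriction of $f^d$ to $D_v$.

We treat $y=v$ first and then $y=u$. Let $\nu$ range over $y$ and the blocks through $y$ in $D_y$.

Suppose that some $f^j$ preserves some $\nu$ and is not trivial along it. If $y=v$, then $d$ divides $j$, and $b$ shows that the direction is simply anchored. If $y=u$, use $a=(fb^{-1})^j$. It agrees with $f^j$ along $\nu$, and its first return to $E$ is the identity.

Now suppose that there is no such power. Choose an expansion in which $f^d$ is the identity on all edges at $y$ and on all blocks through $y$. The other edges of $D_y$ form branches $D^z$ with distinct roots $z\ne y$. If two of them are flexible, the direction is forked.

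Suppose that at most one, $D^z$, is flexible. Then $f^d$ is the identity on $A=(P\cup D_y)\setminus D^z$. This piece has at most two boundary vertices and contains $y$ in its interior. If $y=v$, its translates are disjoint, contradicting $(*)$. This completes the case $y=v$, and shows that $E$ is flexible.

If $y=u$, we again show that the translates of $A$ are disjoint. Let $0<j<d$. By our supposition $f^ju\ne u$. So we may take the edges at $u$ small enough that their translates are disjoint edges with disjoint endpoints. The flexible branch $f^jE$ does not contain $u$, so it lies in $D^z$.

The branch $A\cup E$ has root $z$ and contains no other translate of $E$. Hence $f^jz$ lies on every path from $f^ju$ to $u$. It is joined to $f^ju$ by the image of the item between $u$ and $z$. If $f^ju=z$, that item is a block preserved by $f^j$, which is excluded. So $f^ju$ is interior to $D^z$, and then $f^j(A\cup E)\subseteq D^z$. This contradicts $(*)$. ∎

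**Proposition 6.3.** *Separating bridges form finitely many stable classes.*

*Proof.* Suppose first that the direction from $u$ to $v$ is anchored. By Lemma 6.1(3), we may fix it. Apart from the finitely many cells with $u$ in their interior, parts (1) and (4) apply to the birth cell of $v$. So $(u,v)$ lies in finitely many orbits. The same argument works if the direction at $u$ is forked and the one at $v$ is simply anchored.

So assume that both directions are forked. If $P$ has a mobile link, normalize as in Lemma 5.4. By Lemma 6.1(1), the birth cells of $u$ and $v$ either contain $m$ or are broken by elements of $H$. Lemma 5.4(3) finishes this case.

Now assume that $P$ has no mobile link. Pick one flexible branch of each fork. By Lemma 6.1(2), these contain vertices $y$ and $y'$ at which the directions towards $P$ are simply anchored. By the argument of the first paragraph, $(y,y')$ lies in finitely many orbits. Fix it, let $J$ be the chain from $y$ to $y'$, and let $\Gamma$ be the stabilizer of both vertices.

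Call a position of $J$ other than $y,y'$ *loaded* if its side branches contain a flexible branch. Let $U$ consist of the loaded vertices and the ends of loaded beads. The remaining branches of the two forks show that $u,v\in U$.

By Lemma 6.1(4), the links with a vertex of $U$ in their interior form finitely many orbits under the stabilizer of $y$, and also under that of $y'$. Suppose that one element fixing $y$ and one fixing $y'$ both map a link canonically to the same link. We can paste them along that link to get an element of $\Gamma$. So there are finitely many $\Gamma$-orbits of such links, and hence of vertices in $U$.

We claim that there is no progression. Suppose that $(m,t)$ is one, with orbital $O$, and take a loaded position $p$ in $O$. By Lemma 6.1(2), there is a vertex $y_0$ at $p$, or hanging from it, whose direction towards the links $m_n$ is simply anchored for large $n$. By Lemma 6.1(4), some $h$ fixing $y_0$ maps $m_n$ canonically onto $m_{n'}$, with $n<n'$.

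The element $k=t^{n-n'}h$ is the identity on $m_n$. It sends $y_0$ to $t^{n-n'}y_0$, which hangs from a different position. So $k$ is not trivial along every position between $m_n$ and $p$. By Lemma 6.1(2), there is a vertex $y^*$ of $J$ in $O$ whose direction towards the deep links $m_i$ is simply anchored.

By Lemma 6.1(4), these links form finitely many orbits under the stabilizer of $y^*$. But the number of loaded positions between $y^*$ and $m_i$ is an invariant of the orbit. It is finite, and it tends to infinity with $i$. This contradiction proves the claim.

A $\Gamma$-rich link is mobile by Lemma 5.2. So Lemma 5.3 shows that $P$ contains at most $N$ vertices of $U$. Thus $v$ is among the first $N$ vertices of $U$ after $u$, and $(u,v)$ lies in finitely many orbits. ∎

## 7. Necklaces

Fix a necklace $\mathcal N$ with infinitely many vertices; necklaces with finitely many give only finitely many pairs $(u,v)$. Let $\Gamma\le\hat G$ preserve $\mathcal N$ and its orientation. An element mapping a link of $\mathcal N$ canonically onto another preserves $\mathcal N$. So the links broken by elements of $\hat G$ form finitely many $\Gamma$-orbits.

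For a vertex $y$ of $\mathcal N$ and an expansion, let $V_y$ be the union of the two items at $y$ with their side branches, including those at $y$. Call $y$ **loaded** if some element of $\Gamma$ is the identity on one of the items at $y$, but is not the identity on $V_y$ in any expansion. That element breaks every link with $y$ in its interior.

**Lemma 7.1.**

1. *Let $U$ be the set of loaded vertices, or the set of vertices loaded by flat elements. Then $U$ satisfies the hypotheses of Lemma 5.3.*
2. *A $\Gamma$-rich link $m$ is mobile if it is flexible, if its interior contains a vertex loaded by a flat element, or if some non-flat element of $\Gamma$ is flat on $m$.*

*Proof.* (1) Only the absence of progressions needs proof. Suppose that $(m,t)$ is one, with orbital $O$. An element loading a vertex of $U\cap O$ fixes that vertex, and hence all of the discrete set $U\cap O$. It is therefore flat near both ends of $O$. Cut it to a nontrivial element $a$ supported in a compact arc of $O$.

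Since $C$ is connected, $a$ fixes a vertex $x$ along which it is not trivial. For large $n$, the link $m_n$ supports a conjugate of $a$ that commutes with $a$ and fixes $x$. By Proposition 4.3, the $m_n$ form finitely many orbits under the stabilizer of $x$.

An element fixing $x$ and mapping $m_n$ canonically to $m_{n'}$ lies in $\Gamma$ and fixes the position of $x$. It therefore preserves the number of vertices of $U$ between that position and the link. This number is finite and unbounded in $n$, a contradiction.

(2) Suppose that $m$ is flexible, and choose translates $m_1,m_2\subset m$ with disjoint closures. Take $a\ne1$ supported in $m_1$ and a vertex $x$ as above. By Proposition 4.3, the translates of $m$ inside $m_2$ form finitely many orbits under the stabilizer of $x$. So one of them is rich for this stabilizer. The two elements involved fix the position of $x$, and Lemma 5.2 applies.

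In the second case, choose three disjoint translates of $m$. The middle one contains a vertex loaded by a flat element. Cut that element inside the outer two, which shows that $m$ is flexible.

In the third case, let $\gamma$ be the given element, and let $s_1,s_2$ show that $m$ is rich. By Lemma 5.2, we may assume that they have no common fixed point. Then the translates of the interior of $m$ under $\langle s_1,s_2\rangle$ cover the circle. If $\gamma$ commuted with both $s_i$ on the circle, it would be flat. So it fails to commute with some $s_i$, with which it shares a fixed point in $m$. Lemma 5.1 gives a nontrivial element supported in a translate of $m$, so $m$ is flexible. ∎

**Lemma 7.2.** *If $\mathcal N$ has no mobile link, the group of circle homeomorphisms induced by its stabilizer has finitely many conjugacy classes of elements of finite order.*

*Proof.* This group is finitely generated by Lemma 4.1. We show that it is virtually abelian or virtually free, which suffices.

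Suppose that $\Gamma$ has a finite orbit on the circle. If the stabilizer of one of its points were non-abelian on the circle, Lemma 5.1 would give infinitely many loaded vertices. Lemma 5.3 would then give a rich link. Powers of the corresponding $s_1,s_2$ fix the finite orbit, so this link would be mobile. Hence the group is virtually abelian.

Otherwise there is a perfect minimal set $\Lambda$. The interior of a bead, or of a link broken by no element of $\Gamma$, meets each orbit at most once, so it misses $\Lambda$. Thus the links meeting $\Lambda$ in their interior form finitely many orbits, and each contains two disjoint such links. Choose one, $m$, all of whose such sublinks contain a translate of $m$. Then $m$ is rich. By Lemma 7.1(2), every element flat on a translate of $m$ is flat.

Pick a point of $\Lambda$ inside $m$ whose address is not eventually periodic. An element of $\Gamma$ fixing it is the identity on a link around it, so it is flat. The Cayley graph of the induced group is therefore the orbital graph of this address.

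Join each infinite word to the word obtained by deleting its first letter. On the words sharing a tail with our address, this gives a tree of bounded degree, in which generators move points a bounded distance. So the Cayley graph has finite treewidth. A finitely generated group with such a Cayley graph is virtually free [KL05]. ∎

Now let $P$ be a bridge that is an arc of $\mathcal N$, with non-local ends $u,v$.

**Lemma 7.3.** *Each end $y$ of $P$ satisfies one of the following:*

1. *$f^d$ is not the identity on $V_y$ in any expansion;*
2. *$V_y$ contains another translate of $P$, at the position $y$ or at the bead beyond $y$;*
3. *a power of $f$ reverses $\mathcal N$ and fixes $y$ or the bead beyond $y$.*

*If neither end satisfies (1), then both satisfy (3).*

*Proof.* The necklaces $f^j\mathcal N$ form a finite non-crossing family. So one of them, and hence each, has all the others at a single position. If there are others, call this position $z$ for $\mathcal N$. It does not lie in $P$: otherwise $P$ and a translate would cover $C$ and overlap, as $P$ has at least two items. Thus $f^jP$ lies at $z$ whenever $f^j\mathcal N\ne\mathcal N$.

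Suppose that $y$ satisfies none of the conditions. Take $V_y$ small, with $f^d$ the identity on it, and let $0<j<d$.

If $f^j\mathcal N\neq\mathcal N$, then $f^jV_y$ lies at $z$ and is disjoint from $V_y$. If $f^j$ preserves $\mathcal N$, an overlap for arbitrarily small $V_y$ requires $f^j$ to fix $y$, or to map a bead at $y$ to a bead at $y$.

If $f^j$ reverses $\mathcal N$, such an overlap gives (3), since $f^j$ cannot preserve an item of $P$. If $f^j$ preserves the orientation, it fixes no position, since it moves $P$ periodically. Nor can it map one bead at $y$ to the other, because $P$ has at least two items and is disjoint from its translates. So $V_y$ contradicts $(*)$.

Finally, $z$ accounts for at most one end, since the complementary arc has at least two items. Any reversing power fixes $z$. This gives the last assertion. ∎

**Proposition 7.4.** *Bridges that are arcs of $\mathcal N$ form finitely many stable classes. So do the pairs $(Q,\omega)$ of rings with necklace $\mathcal N$.*

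*Proof.* We consider three cases for bridges, and then rings.

*Case 1: $P$ has a mobile link.* Normalize as in Lemma 5.4. It suffices to show that each end $y$ lies in finitely many $H$-orbits. Only finitely many vertices of the necklace are not born in a link, so assume that $y$ is.

If $y$ satisfies (1) or (2) of Lemma 7.3, its birth link is broken by $f^d$ or by some $f^jaf^{-j}$. Both are supported outside $m$, so they lie in $H$.

Suppose that $y$ satisfies (3), with reversing power $r$. The cell $rm$ is broken by $rar^{-1}\in H$. So there is $h\in H$ such that $hr$ maps $m$ canonically onto one of finitely many cells. Fix one element $r_i\in\hat G$ realizing each of these canonical maps. For some $i$, the element $r_i^{-1}hr$ is the identity on $m$, so it lies in $H$. Thus $r'=hrh^{-1}\in r_iH$.

The cells broken by elements of $r_iH$ form finitely many $H$-orbits. The element $r'$ breaks the birth link of $hy$. Otherwise it would map this link onto a nested link, reversing orientation, although a power of $r'$ is the identity on a sublink. So $y$ lies in finitely many $H$-orbits.

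*Case 2: $P$ has no mobile link, and $v$ satisfies (1).* Then $v$ is loaded by $f^d$. Let $U$ be the set of vertices loaded by flat elements if $f^d$ is flat, and the set of all loaded vertices otherwise. By Lemma 7.1(2), a rich link in $P$ with infinitely many vertices of $U$ would be mobile. So $P$ contains at most $N$ vertices of $U$. The core vertex $u$ lies in finitely many $\Gamma$-orbits, and $v$ is among the first $N$ vertices of $U$ on one side of it.

*Case 3: $P$ has no mobile link, and both ends satisfy (3).* All reversing powers of $f$ have the same two fixed positions. For such a power $r$, the arcs $P$ and $rP$ cover the rest of $\mathcal N$, and $r$ acts on the circle as an involution. A mobile link contains arbitrarily deep translates of itself, so $\mathcal N$ has none. By Lemma 7.2, we may assume that $r$ induces one of finitely many homeomorphisms. Each leaves finitely many choices for $(u,v)$.

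*Rings.* Let $r$ be the generator from Section 3. The stable class of $(Q,\omega)$ is determined, up to the choice of direction, by the restriction of $r$ to any single link. Indeed, $Q$ is obtained by gluing that link to its image across the arc between them.

If $\mathcal N$ has a mobile link, choose one disjoint from its translates and normalize by Lemma 5.4(2). The cell $rm$ is broken by an element of $H$. After conjugation by $H_0$, the germ of $r$ at $\xi$ is therefore one of finitely many.

If $\mathcal N$ has no mobile link, Lemma 7.2 lets us assume that $r$ induces one of finitely many circle homeomorphisms. Two elements inducing the same homeomorphism agree on some link, so they have stably equivalent quotients. ∎

Together with Section 4.3 and Proposition 6.3, this proves Theorem 3.3.

## 8. Solving the Conjugacy Problem

### 8.1 Cancellation

Identify the cores of $Y=Y_g$ and $Y'=Y_h$ with a set $Z$, using an equivariant bijection. Consider finite graphs containing $Z$, possibly as isolated vertices, with an automorphism extending the given permutation of $Z$. Up to equivariant equivalences fixing $Z$, they form a commutative monoid $\mathcal M$ under union along $Z$. We must decide whether $Y=Y'$ in $\mathcal M$.

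An orbit of $d$ copies of a bridge or loop $R$, attached at $u_1,\dots,u_j$ with $j\le2$, gives a **symbol** $R(u_1,\dots,u_j;d)\in\mathcal M$. We identify symbols that differ by applying $\sigma$ to the attachments, or by reversing $R$ together with the order of its attachments.

An orbit of rings whose edges have period $d$ is a $\mathbb Z/d$-cover of $Q$. It is described by a class $\kappa\omega\in H^1(Q;\mathbb Z/d)$, where $\kappa$ has order $n\geq2$. This gives a symbol $Q(\kappa;d)$. Equivariant stable equivalences of such covers correspond to stable equivalences of quotients that preserve this class.

Recall that $\omega$ takes only the values $0,\pm1$ on simple closed paths. So for $n\ge3$, preserving the class means that $\kappa'=\pm\kappa$ and that $\omega$ is carried to $\pm\omega'$, with the same sign. For $n=2$, it means preserving $\omega$ modulo $2$. Thus only two kinds of stable equivalence of ring quotients occur, whatever $d$ and $\kappa$ are.

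Let $\mathcal I(Y)$ be the set of symbols of small graphs of which the expansions of $Y$ create infinitely many disjoint copies. It is computable from the rules. It is invariant under equivalence, since an equivalence breaks only finitely many cells.

**Lemma 8.1.** *If $t\in\mathcal I(Y)\cap\mathcal I(Y')$ and $Y+t=Y'+t$, then $Y=Y'$.*

*Proof.* Write $x\le y$ if $x$ is a summand of $y$. An equivalence $Y+t\to Y'+t$ cuts the summands into pieces that meet only in $Z$. This gives
$$Y=e+x,\qquad Y'=e+y,\qquad t=x+c=y+c.$$
Hence $x+t=y+t$, and we are done if $t\le e$.

Otherwise, almost all copies of $t$ in $Y$ lie in $x$, and almost all those in $Y'$ lie in $y$. So $2t\le x\le t$ and $t\le y$. Write $t=2t+z$. Then adding $t+z$ does not change $t$, so it changes neither $x$ nor $y$. Adding $z$ to $x+t=y+t$ gives $x=y$. ∎

### 8.2 A Commutative Monoid

By Theorem 3.3, we can fix a finite list of **models** representing all stable classes of bridges and ring quotients that occur. Include the classes of the small graphs other than loops, and close the list under reversal. Expand each model so that every small graph it still emits is emitted infinitely often.

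A stable equivalence $R\to R'$ emitting $T$ and $T'$ gives a relation $R+T'=R'+T$ in $\mathcal M$. We fix the following finite table.

- The expansion of each loop, as a sum of small graphs.
- One stable equivalence from each small graph other than a loop to a model.
- One stable equivalence between any two stably equivalent models.
- For each model, finitely many stable self-equivalences whose indices generate the group of all indices.

For ring quotients, the last two entries are fixed for both kinds of stable equivalence. The table depends only on the replacement system.

Suppose that $\mathcal I(Y)=\mathcal I(Y')=\mathcal I$. Define a commutative monoid $\mathcal A$ as follows. Its generators are the symbols of models and small graphs, with $d$ dividing the least common multiple of the orders of the two automorphisms. Its relations are all instances of the table. Finally, the symbols in $\mathcal I$ are made invertible. This is a computable finite presentation.

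For an orbit of bridges $P$ of $Y$, choose a stable equivalence to a model $R$, emitting $T$ from $P$ and $T'$ from $R$. The symbols in $T'$ lie in $\mathcal I$, because $P$ also emits them infinitely often. So we can define the **value** of this orbit as $R+T-T'\in\mathcal A$. The last two entries of the table make it independent of all choices. A loop at a core vertex is its own value. Let $[Y]$ be the sum of the values of all orbits.

**Proposition 8.2.** *We have $Y=Y'$ in $\mathcal M$ if and only if $\mathcal I(Y)=\mathcal I(Y')$ and $[Y]=[Y']$ in $\mathcal A$.*

*Proof.* By the second entry of the table, a small graph occurring in $Y$ has its own symbol as value. Expanding an orbit of edges in a bridge replaces the bridge by its main part and the emitted graphs, so it does not change $[Y]$. The first entry handles loops at core vertices. Equivalent graphs have isomorphic equivariant expansions, so they have the same value.

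Conversely, every defining relation holds in $\mathcal M$. So does the relation $P+T'=R+T$ used to define each value. Hence $[Y]=[Y']$ implies $Y+S=Y'+S$ in $\mathcal M$, for some sum $S$ of symbols in $\mathcal I$. Cancel the terms of $S$ one at a time by Lemma 8.1. ∎

### 8.3 The Algorithm

Given $g,h\in G$, proceed as follows.

1. Compute the splittings of Section 2 and the list of Proposition 2.1. Keep the members that map the boundary of $W_g$ onto that of $W_h$.
2. Compute the cores and bridges of $Y_g$ and $Y_h$.
3. For each bridge, search for a stable equivalence to a model. The search terminates by Theorem 3.3.
4. Consider each equivariant bijection between the cores that agrees on the boundary with a member kept in step 1. Test the condition of Proposition 8.2.

Step 4 is effective because the word problem is uniformly solvable in finitely presented commutative monoids [MM82].

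If a test succeeds, the equivalences of the periodic and non-periodic parts agree on their common vertices, so they paste to a conjugator. Conversely, a conjugator makes some test succeed, by Proposition 2.1 and Lemma 3.1. This solves the conjugacy problem. When the answer is positive, enumerating $G$ finds a conjugator. The Main Theorem follows. ∎
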